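\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem,fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=red]{hyperref}
\usepackage{thmtools,thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ints}[1]{\llbracket #1 \rrbracket}

\title{Shortcut Set Lower Bounds from One Parabola}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A shortcut set of a directed graph with $n$ vertices and $m$ edges is a set of edges from its transitive closure, added to make the diameter small. Vassilevska Williams, Xu and Xu [SODA 2024] proved that the diameter can remain $\Omega(n^{1/4})$ after $O(n)$ shortcuts and $\Omega(n^{1/5})$ after $O(m)$ shortcuts. The first bound uses a two-dimensional construction and a subsampling reduction. The second uses a three-dimensional construction and a modified potential function.

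We derive both from one two-dimensional construction and one double count. The construction takes as input a small DAG whose path sums trace a parabola.
\begin{itemize}
\item A bundle of parallel edges gives the $\Omega(n^{1/4})$ bound for $O(n)$ shortcuts directly. The same count gives the $\Omega(n/p^{3/4})$ bound for $p$ shortcuts.
\item A DAG of depth three, built from the parallelogram law, gives $\Omega(n^{1/4})$ for $O(m)$ shortcuts as well. This implies the $\Omega(n^{1/5})$ bound and improves the $\Omega(n^{2/9})$ bound of Hoppenworth, Xu and Xu [SODA 2025].
\end{itemize}
The proofs are deterministic and use no outside results.
\end{abstract}

\section{Introduction}

Parallel and distributed reachability algorithms are fast on graphs in which every reachable pair is joined by a short path. Thorup~\cite{Tho92} asked how far this property can be enforced by adding a few edges that create no new reachable pairs. Such edges are called \emph{shortcuts}. For a graph with $n$ vertices and $m$ edges, the two standard budgets are $O(n)$ and $O(m)$ shortcuts.

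Kogan and Parter~\cite{KP22} showed that a near-linear number of shortcuts always brings the diameter down to $O(n^{1/3})$. Polynomial lower bounds begin with Hesse~\cite{Hes03}. For $O(n)$ shortcuts, Huang and Pettie~\cite{HP21} obtained $\Omega(n^{1/6})$, and Bodwin and Hoppenworth~\cite{BH23} obtained $n^{1/4}$ up to logarithmic factors. Vassilevska Williams, Xu and Xu~\cite{VXX24} removed those factors with a much simpler graph.

The $O(m)$ budget has been harder, since adding edges to the graph also enlarges the budget. Here the exponent rose from $1/17$ \cite{Hes03} through $1/11$ \cite{HP21} and $1/8$ \cite{LVWX22} to $1/5$ \cite{VXX24}, and then to $2/9$ \cite{HXX25}. The last is, to our knowledge, the best bound to date (see \cite{HRZ26,BFH26}). Haeupler, Roeyskoe and Zhang~\cite{HRZ26} reach $1/4$ for the restricted class of \emph{certified} shortcut sets. All of these proofs pass to grids of higher dimension, which costs both an additional argument and a loss in the exponent.

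\begin{center}
\emph{Question: Can the two-dimensional argument for $O(n)$ shortcuts handle $O(m)$ shortcuts too?}
\end{center}

\subsection{Our Results}

We show that it can. We first obtain short proofs of Theorems~1.1 and~1.2 of \cite{VXX24}.

\begin{restatable}{theorem}{ONRegime}\label{thm:n}
For every constant $C>0$ there are infinitely many $n$-vertex directed graphs $G$ such that $G\cup H$ has diameter $\Omega(n^{1/4})$ whenever $H$ is a shortcut set with $|H|\le Cn$.
\end{restatable}

\begin{restatable}{theorem}{Tradeoff}\label{thm:p}
For every $n\ge2$ and $p\in[1,n^{4/3}]$ there is an $n$-vertex directed graph $G$ such that $G\cup H$ has diameter $\Omega(n/p^{3/4})$ whenever $H$ is a shortcut set with $|H|\le p$. The implied constant is absolute.
\end{restatable}

Exchanging one constant-size piece of the construction, with no change to the analysis, then gives our main theorem.

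\begin{restatable}{theorem}{OMRegime}\label{thm:m}
For every constant $C>0$ there are infinitely many directed graphs $G$, with $n$ vertices and $m$ edges, such that $G\cup H$ has diameter $\Omega(n^{1/4})$ whenever $H$ is a shortcut set with $|H|\le C(m+n)$.
\end{restatable}

Theorem~\ref{thm:m} contains both Theorem~\ref{thm:n} and Theorem~1.3 of \cite{VXX24}, which is the $\Omega(n^{1/5})$ bound for $O(m)$ shortcuts. Its whole proof consists of Sections~\ref{sec:construction} and~\ref{sec:sparse}. We do not revisit the sourcewise and near-quadratic results of \cite{VXX24}.

\section{Technical Overview}

\subsection{Previous Works}

The base graph of \cite{VXX24} has $r+1$ layers, each a grid of size $O(r)\times O(r^2)$. From layer $t$ one moves by $(0,0)$ or by $(1,q_t)$, where $q$ is the bit-reversal permutation. A path with \emph{direction} $s\in\{1,\dots,r\}$ takes the second move exactly when $q_t<s$. It is the only path between its endpoints, and a subpath of length $g$ is shared by $O(r/g)$ such paths. So one shortcut saves $O(r)$ steps in total, and halving all the paths takes about as many shortcuts as there are paths. This way of tolerating long overlaps is due to \cite{BH23}.

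The number of these paths is only a fixed fraction of $n$ and of $m$. Two further arguments are used in \cite{VXX24} to defeat an arbitrary constant $C$.

\paragraph{The $O(n)$ budget.} Most layers are discarded, and shortcut sets of the smaller graph are transferred back to the original. This reduces the number of vertices but gives no saving in edges.

\paragraph{The $O(m)$ budget.} A third grid coordinate is added, so that there are $r^2$ directions. Uniqueness and overlap are proved again, and distances are measured in an auxiliary graph to discount short shortcuts. The new coordinate raises $n$ from $r^4$ to $r^5$. The $2/9$ bound of \cite{HXX25} chains many copies of this three-dimensional construction.

\subsection{Our Construction}

Offer $K+1$ moves per layer, lying on a parabola. This gives $Kr$ directions on $r+1$ layers, which settles the $O(n)$ budget without subsampling. It does not settle the $O(m)$ budget, because the degree also grows by a factor of $K$.

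However, a move need not be a single edge. It can be a path through a small DAG, and the DAG may have unwanted paths as long as their sums lie above the parabola. The identity
\[
(a+b)^2=2a^2+2b^2-(a-b)^2
\]
yields such a DAG with $K=h^3$ and only $O(h^2)$ edges. Three consecutive edges pay for the three terms, and the middle edge needs to know $a$ and $b$ only modulo a number of order $h^2$. Taking $h$ to be a large constant settles the $O(m)$ budget, and $n$ stays $\Theta(r^4)$.

We keep the bit-reversal order and the threshold rule of \cite{VXX24}; with two parallel edges as the DAG, our graph is essentially theirs. Our double count is a direct form of the potential argument of \cite{BH23}. The new ingredient is the use of the small DAG. That a DAG can have far more extreme path sums than edges is known from parametric shortest paths \cite{Car83,MS01,GR19}, although we need only an elementary example. Splitting a move into several edges also underlies Hesse's alternation product \cite{Hes03} and the Steiner shortcuts of \cite{BFG25}. Unlike the alternation product, our splitting adds no grid coordinate.

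\section{Preliminaries}

We write $[N]=\{1,\dots,N\}$ and $\ints{N}=\{0,\dots,N-1\}$. Graphs are directed and unweighted, and the \emph{diameter} is the largest finite distance. A \emph{shortcut set} of $G$ is a set $H$ of pairs $(u,u')$ such that $u$ reaches $u'$ in $G$. We allow parallel edges during the construction. Merging them at the end changes no distance and can only decrease $m$.

When edges are labeled by vectors in $\Z^2$, the \emph{label of a path} is the sum of the labels of its edges.

\begin{definition}\label{def:gadget}
Let $K\ge1$ be an integer. A \emph{$K$-gadget} is a DAG with one source, one sink and edge labels in $\Z^2$, such that
\begin{enumerate}[label=(\alph*),nosep]
\item every source--sink path has a label $(v,w)$ with $v^2\le w\le 4K^2$, and
\item for every $v\in\{0,\dots,K\}$, some source--sink path has label $(v,v^2)$.
\end{enumerate}
\end{definition}

The \emph{trivial} $K$-gadget has two vertices joined by $K+1$ edges, labeled $(v,v^2)$ for $v=0,\dots,K$.

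\section{Base Construction}\label{sec:base}

\subsection{Construction of \texorpdfstring{$G$}{G} and Its Critical Pairs}\label{sec:construction}

Fix a $K$-gadget $F$ and a power of two $r$. For $t\in\ints{r}$, let $q_t\in\ints{r}$ be obtained by reversing the $\log_2 r$ binary digits of $t$.

\paragraph{The chain.} Join copies $F_0,\dots,F_{r-1}$ of $F$ in series, identifying the sink of each with the source of the next, and call the result $B$. In $F_t$, replace each label $(x,y)$ by $(x,\,ry+2q_tx)$. A path \emph{crosses} $F_t$ if it contains a source--sink path of $F_t$. The \emph{type} of the crossing is its original label $(v,w)$, so its label in $B$ is $(v,\,rw+2q_tv)$.

\paragraph{Vertices and edges.} Let $\Gamma=\Z_{5Kr}\times\Z_{12K^2r^2}$. The vertex set of $G$ is $V(B)\times\Gamma$. Each edge $u\to u'$ of $B$ with label $\lambda$ gives the edges $(u,z)\to(u',z+\lambda)$ for all $z\in\Gamma$. Every path in $G$ projects to a path in $B$, and we use the projection to speak of its label and its crossings. We have
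\begin{equation}\label{eq:size}
|\Gamma|=60K^3r^3,\qquad r|\Gamma|\le n\le|V(F)|\cdot r|\Gamma|,\qquad m\le|E(F)|\cdot r|\Gamma|.
\end{equation}
In particular, $n=\Theta(r^4)$ for a fixed gadget.

\paragraph{Critical pairs.} For $s\in[Kr]$ and $t\in\ints{r}$, put
\[
v_t(s)=\left\lceil\frac{s-q_t}{r}\right\rceil\in\{0,\dots,K\}.
\]
By (b), $B$ has a source--sink path $\pi_s$ that crosses every $F_t$ with type $(v_t(s),v_t(s)^2)$. Let $\lambda_s$ be its label. For $z\in\Gamma$, the \emph{critical pair} $(s,z)$ consists of the vertices $(\text{source of }B,\,z)$ and $(\text{sink of }B,\,z+\lambda_s)$. There are $Kr|\Gamma|$ critical pairs, each joined in $G$ by a copy of $\pi_s$.

\paragraph{Properties of $G$.} The path joining a critical pair need not be unique, but its types are.

\begin{lemma}\label{lem:types}
Every path in $G$ joining the critical pair $(s,z)$ crosses each $F_t$ with type $(v_t(s),v_t(s)^2)$.
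\end{lemma}

\begin{proof}
Let the path have types $(v_t,w_t)$ and label $(X,Y)=\sum_t(v_t,\,rw_t+2q_tv_t)$. By (a), $|X|\le2Kr$ and $-4K^2r^2<Y<8K^2r^2$. The same bounds hold for $\lambda_s$. Since $(X,Y)$ and $\lambda_s$ are equal in $\Gamma$, they are equal in $\Z^2$. Now write
\[
Y-(2s+r-1)X=\sum_t\Big(r(w_t-v_t^2)+f_t(v_t)\Big),\qquad f_t(v)=rv^2-(2s-2q_t+r-1)v.
\]
For integer $v$, the difference $f_t(v+1)-f_t(v)=2(rv+q_t-s)+1$ is negative if $v<v_t(s)$ and positive otherwise. Together with $w_t\ge v_t^2$, this shows that $(v_t(s),v_t(s)^2)$ is the only type minimizing the $t$-th summand. The path $\pi_s$ minimizes every summand, and our path has the same total, so it minimizes every summand too.
\end{proof}

\begin{lemma}\label{lem:overlap}
Let $\sigma$ be a path in $G$ that crosses $g\ge1$ copies of $F$. At most $4r/g$ critical pairs are joined by a path containing $\sigma$.
\end{lemma}

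\begin{proof}
The indices of the crossed copies form an interval $I$. Suppose that $(s,z)$ is such a pair. By Lemma~\ref{lem:types}, $s$ determines the label accumulated before the first crossed copy, so $s$ and $\sigma$ determine $z$. By the same lemma, $\sigma$ determines $v_t(s)$ for every $t\in I$. It remains to count the possible $s$.

Let $2^j\le g<2^{j+1}$ and $d=r/2^j$. As $t$ ranges over $I$, its lowest $j$ bits take all values, and hence so do the highest $j$ bits of $q_t$. Thus every block $\{id,\dots,id+d-1\}$ with $i\in\Z$ contains an integer $k\equiv q_t\pmod r$ for some $t\in I$. If $s'\ge s+2d$, then $\{s,\dots,s'-1\}$ contains a block, and for the corresponding $k$ and $t$ we get
\[
v_t(s)\le v_t(k)<v_t(k+1)\le v_t(s').
\]
So at most $2d<4r/g$ values of $s$ are possible.
\end{proof}

\begin{prop}\label{prop:count}
If $H$ is a shortcut set and $G\cup H$ has diameter at most $r/2$, then $|H|\ge\frac K8\cdot r|\Gamma|$.
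\end{prop}

\begin{proof}
For each $e\in H$, fix a path $\sigma_e$ in $G$ between its endpoints, and let $g(e)$ be the number of copies that $\sigma_e$ crosses. For each critical pair, fix a path joining it in $G\cup H$ with at most $r/2$ edges, called its \emph{route}.

Replacing each shortcut $e$ on a route by $\sigma_e$ gives a path in $G$ cut into at most $r/2$ pieces. At most $r/2$ of the $r$ copies contain the first edge of a piece. Every other copy is crossed by a single piece that began in an earlier copy. That piece has more than one edge, so it comes from a shortcut. Hence the values $g(e)$ along each route sum to at least $r/2$.

By Lemma~\ref{lem:overlap}, a shortcut with $g(e)\ge1$ lies on at most $4r/g(e)$ routes. Summing over all routes gives $Kr|\Gamma|\cdot r/2\le 4r|H|$.
\end{proof}

\subsection{Application: \texorpdfstring{$O(n)$}{O(n)}-Shortcut Lower Bound}

\ONRegime*

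\begin{proof}
Use the trivial gadget with $K>16C$, and let $r$ range over the powers of two. By \eqref{eq:size}, $Cn\le 2Cr|\Gamma|<\frac K8r|\Gamma|$. By Proposition~\ref{prop:count}, the diameter of $G\cup H$ exceeds $r/2=\Omega(n^{1/4})$.
\end{proof}

The tradeoff comes from letting the gadget grow. It is not needed for Theorem~\ref{thm:m}.

\Tradeoff*

\begin{proof}
Let $R$ be the power of two with $p^{1/4}\le R<2p^{1/4}$. If $n<120R^3$, then $n/p^{3/4}<960$, and a graph with one edge suffices. Otherwise, let $L$ be the largest power of two with $120R^3L\le n$, so that $L>n/(1920\,p^{3/4})$. Since we may add isolated vertices, it is enough to find a graph on at most $120R^3L$ vertices that needs more than $R^4$ shortcuts to reach diameter at most $L/2$. In both cases below, $|\Gamma|=60R^3$, and the vertex bound follows from \eqref{eq:size}.

If $L\le R$, use the trivial gadget with $K=R/L$, and take $r=L$. Proposition~\ref{prop:count} gives $|H|\ge 60R^4/8$.

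If $L>R$, take $K=1$ and $r=R$, and append a path of $\ell-1$ edges labeled $(0,0)$ to the trivial gadget, where $\ell=L/R$. We repeat the count of Proposition~\ref{prop:count}, now for routes with at most $L/2$ edges. Each route expands to a path with $L$ edges, so the lengths of its paths $\sigma_e$ sum to at least $L/2$. Each $\sigma_e$ has at most $(g(e)+2)\ell$ edges. In this gadget a type determines the crossing, so by Lemma~\ref{lem:types} the direction $s$ and any one vertex of the route determine $z$. Thus $e$ lies on at most $r$ routes, and on at most $4r/g(e)$ routes if $g(e)\ge1$. Using the first bound for $g(e)\le4$ and the second otherwise, $e$ contributes at most $6\ell r=6L$ in total. Hence $r|\Gamma|\cdot L/2\le6L|H|$, that is, $|H|\ge5R^4$.
\end{proof}

\section{Sparse Construction}\label{sec:sparse}

By \eqref{eq:size} and Proposition~\ref{prop:count}, all we need for the $O(m)$ budget is a $K$-gadget with far fewer than $K$ edges.

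\subsection{Construction of a Gadget with Few Edges}

\begin{lemma}\label{lem:gadget}
For every integer $h\ge2$ there is an $h^3$-gadget with at most $6h$ vertices and at most $11h^2$ edges.
\end{lemma}

\begin{proof}
Put $K=h^3$ and $M=h(h+1)\le K$. Write $\|x\|$ for the distance from $x$ to the nearest multiple of $2M$. This depends only on $x\bmod 2M$, and $\|x\|\le|x|$, with equality when $|x|\le M$.

Besides the source and the sink, the gadget has a \emph{left} vertex for each multiple of $h$ in $\Z_{2M}$ and a \emph{right} vertex for each multiple of $h+1$ in $\Z_{2M}$. Its edges are as follows.
\begin{itemize}[nosep]
\item For each multiple $a$ of $h$ in $[-K,K]$, an edge from the source to the left vertex $a\bmod 2M$, labeled $(a,2a^2)$.
\item For each left vertex $\alpha$ and right vertex $\beta$, an edge from $\alpha$ to $\beta$, labeled $(0,-\|\alpha-\beta\|^2)$.
\item For each multiple $b$ of $h+1$ in $[-K,K]$, an edge from the right vertex $b\bmod 2M$ to the sink, labeled $(b,2b^2)$.
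\end{itemize}
There are $2+2(h+1)+2h\le6h$ vertices and at most $2(2h^2+1)+4h(h+1)\le11h^2$ edges. As $K\ge M$, every vertex lies on a source--sink path.

The source--sink paths correspond to the pairs $(a,b)$. The label $(v,w)$ of such a path satisfies $v=a+b$ and
\[
w=2a^2+2b^2-\|a-b\|^2=v^2+(a-b)^2-\|a-b\|^2.
\]
Hence $v^2\le w\le4K^2$, which is (a). Moreover, $w=v^2$ whenever $|a-b|\le M$.

For (b), given $v\in\{0,\dots,K\}$, take $a=jM-hv$ and $b=(h+1)v-jM$ with $j\in\Z$. These are multiples of $h$ and $h+1$ respectively, and $a+b=v$. Increasing $j$ by one increases $a-b$ by $2M$, so some $j$ gives $|a-b|\le M$. For that $j$ we have $|a|,|b|\le(v+M)/2\le K$. So $(a,b)$ is a path of the gadget, and its label is $(v,v^2)$.
\end{proof}

\subsection{Application: \texorpdfstring{$O(m)$}{O(m)}-Shortcut Lower Bound}

\OMRegime*

\begin{proof}
Fix an integer $h>\max\{1,112C\}$. Build $G$ from the gadget of Lemma~\ref{lem:gadget}, with $r$ ranging over the powers of two. By \eqref{eq:size},
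\[
C(m+n)\le C(11h^2+6h)\,r|\Gamma|\le14Ch^2\,r|\Gamma|<\frac{h^3}{8}\,r|\Gamma|.
\]
By Proposition~\ref{prop:count}, the diameter of $G\cup H$ exceeds $r/2$. Since $n\le360h^{10}r^4$, this is $\Omega(n^{1/4})$.
\end{proof}

The graphs can also be made to satisfy $m\le2n$, like those of \cite{VXX24}. Replace each gadget vertex of out-degree $k>2$ by a path of $k$ vertices with zero labels. Its in-edges enter the first of them, and one of its out-edges leaves each. This preserves the labels of source--sink paths, keeps the size of the gadget $O(h^2)$, and leaves all out-degrees at most two. The proof then goes through with a larger $h$.

\begin{thebibliography}{LVWX22}

\bibitem[BFG+25]{BFG25}
A.~Bernstein, H.~Fleischmann, M.~Probst Gutenberg, B.~Haeupler, G.~Hoppenworth, Y.~Jiang, G.~Z.~Li, S.~Pettie, T.~Saranurak, and L.~Schiller.
Reviving Thorup's shortcut conjecture. arXiv:2510.24954, 2025.

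\bibitem[BFH+26]{BFH26}
A.~Bernstein, H.~Fleischmann, B.~Haeupler, G.~Hoppenworth, and T.~Saranurak.
Polynomial lower bounds for Steiner shortcuts via test functions. arXiv:2611.07043, 2026.

\bibitem[BH23]{BH23}
G.~Bodwin and G.~Hoppenworth.
Folklore sampling is optimal for exact hopsets: Confirming the $\sqrt n$ barrier. In \emph{FOCS}, 2023.

\bibitem[Car83]{Car83}
P.~J.~Carstensen.
\emph{The complexity of some problems in parametric linear and combinatorial programming}. PhD thesis, University of Michigan, 1983.

\bibitem[GR19]{GR19}
K.~Gajjar and J.~Radhakrishnan.
Parametric shortest paths in planar graphs. In \emph{FOCS}, 2019.

\bibitem[Hes03]{Hes03}
W.~Hesse.
Directed graphs requiring large numbers of shortcuts. In \emph{SODA}, 2003.

\bibitem[HP21]{HP21}
S.-E.~Huang and S.~Pettie.
Lower bounds on sparse spanners, emulators, and diameter-reducing shortcuts. \emph{SIAM J. Discrete Math.}, 2021.

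\bibitem[HRZ26]{HRZ26}
B.~Haeupler, A.~Roeyskoe, and Z.~Zhang.
Better diameter bounds for efficient shortcuts and a structural criterion for constructiveness. In \emph{ICALP}, 2026. arXiv:2602.10747.

\bibitem[HXX25]{HXX25}
G.~Hoppenworth, Y.~Xu, and Z.~Xu.
New separations and reductions for directed preservers and hopsets. In \emph{SODA}, 2025. arXiv:2411.08151.

\bibitem[KP22]{KP22}
S.~Kogan and M.~Parter.
New diameter-reducing shortcuts and directed hopsets: Breaking the $\sqrt n$ barrier. In \emph{SODA}, 2022.

\bibitem[LVWX22]{LVWX22}
K.~Lu, V.~Vassilevska Williams, N.~Wein, and Z.~Xu.
Better lower bounds for shortcut sets and additive spanners via an improved alternation product. In \emph{SODA}, 2022.

\bibitem[MS01]{MS01}
K.~Mulmuley and P.~Shah.
A lower bound for the shortest path problem. \emph{J. Comput. Syst. Sci.}, 2001.

\bibitem[Tho92]{Tho92}
M.~Thorup.
On shortcutting digraphs. In \emph{WG}, 1992.

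\bibitem[VXX24]{VXX24}
V.~Vassilevska Williams, Y.~Xu, and Z.~Xu.
Simpler and higher lower bounds for shortcut sets. In \emph{SODA}, 2024. arXiv:2310.12051.

\end{thebibliography}

\end{document}
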